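\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\title{Uniform Signal Recovery From Non-Linear Observations\\ at the Non-Uniform Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

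\begin{document}
\maketitle

\begin{abstract}
Genzel and Stollenwerk proved that the generalized Lasso recovers a whole set of signals from one draw of non-linear sub-Gaussian measurements. For discontinuous output functions, their sample size grows like $t^{-4}$ in the accuracy $t$, whereas $t^{-2}$ suffices for a single signal. Later work reduced this gap to logarithmic factors for particular model classes. We strengthen their general theorem so that the gap disappears: in the standard examples, $t^{-2}$ times the squared local mean width suffices, for every signal set and every convex constraint. For Gaussian single-index models with a link of at most linear growth, we determine exactly when this happens. The oversampling rate $t^{-q}$, $q\ge2$, is attained if and only if the link has a Wasserstein modulus of continuity of order $2/(q+2)$. In particular, bounded quadratic variation gives the rate $t^{-2}$, and no H\"older condition of order below $1/2$ does. We also show that the local mean width cannot be replaced by its largest value at an individual signal. The loss is at most logarithmic, and this is attained. This answers a question of Genzel and Stollenwerk.
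\end{abstract}

\section{Introduction}

We study the following question.

\begin{problem}\label{prob}
Let $A\in\R^{m\times p}$ have independent random rows $a_1,\dots,a_m$. A signal $x$ from a set $\X$ is observed through $y_i\approx F_i(a_i,x)$ and is estimated by the \emph{generalized Lasso}
\begin{equation}\label{lasso}\tag{$\mathsf P_{K,y}$}
\min_{z\in K}\ \tfrac1m\|y-Az\|_2^2,
\end{equation}
where $K\subset\R^p$ is convex. How many more measurements are needed if one draw of the ensemble has to serve all $x\in\X$, rather than one fixed signal?
\end{problem}

The answer is expressed through the mean width and its local version,
\[
w(H):=\E\sup_{v\in H}\ip gv,\qquad w_t(H):=t^{-1}w(H\cap tB),
\]
where $g$ is a standard Gaussian vector and $B$ is the Euclidean unit ball.

\subsection{Prior Art}

The benchmark is due to Plan and Vershynin \cite{PV}. Let $A$ be Gaussian, let $y_i=f(\ip{a_i}x)$ for a fixed unit vector $x$, and put $\mu=\E[f(g)g]$ with $g\sim\mathsf N(0,1)$. Then about $t^{-2}w_t^2(K-\mu x)$ measurements recover $\mu x$ to accuracy $t$. No continuity of $f$ is needed.

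Genzel and Stollenwerk \cite{GS} gave a general uniform theory. Their main theorem covers sub-Gaussian measurements, abstract output functions and outliers. In the above setting it asks for
\begin{equation}\label{old}
m\gtrsim t^{-2}w_t^2(K-\mu\X)+t^{-2}\Lambda^2w^2(\mu\X),
\end{equation}
where $\Lambda$ is the Lipschitz constant of an approximation of $f$ with error $t$. A jump forces $\Lambda\asymp t^{-1}$, so the second term is of order $t^{-4}$. For $1$-bit models they obtain $t^{-2}$, up to logarithms, on sets of small entropy by invoking binary embedding theorems \cite[Sec.~5]{GS}. Guarantees with logarithmic losses were later proved for generative priors \cite{CSNL} and for dithered uniform quantization \cite{CLDN}.

The closest result is that of Abdalla, Balan and Chen \cite{ABC}. They treat Gaussian measurements and piecewise Lipschitz links with bounded, well-separated jumps. Their general bound contains the entropy of $\X$ at a scale that shrinks with the error. For $k$-sparse signals and a tuned $\ell^1$-constraint, and with $d=k\log(ep/k)$, it gives an error of order
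\begin{equation}\label{abc}
\sqrt{\big(d+k\log(m/d)\big)/m}.
\end{equation}
They remove the extra logarithm in one case, iterative hard thresholding with the sign link, by a VC argument. We know of no earlier result that removes it for general sets and discontinuous links, and of no necessary condition on the link.

\subsection{Contributions}

Our main result, Theorem~\ref{main}, is set in the framework of \cite{GS} and implies their main theorem for $t>0$. Before turning to it, we state a complete answer for single-index models. For a Borel function $f$, define
\begin{equation}\label{Phi}
\Phi_f(\eta):=\sup\Big\{\E\big[(1+|g|)\,|f(g+h)-f(g)|\big]:\ g\sim\mathsf N(0,1),\ \E h^2\le\eta^2\Big\}.
\end{equation}
The supremum runs over all joint distributions of $(g,h)$. Thus $\Phi_f$ measures how much an adversary can alter the output by moving the input a distance $\eta$ in the quadratic Wasserstein sense.

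\begin{theorem}\label{sim}
Let $f:\R\to\R$ be Borel with $\sup_\sigma|f(\sigma)|/(1+|\sigma|)<\infty$ and $\mu:=\E[f(g)g]\ne0$. For each $q\ge2$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $M<\infty$ such that $\Phi_f(\eta)\le M\eta^{2/(q+2)}$ for all $\eta\in(0,1]$.
\item[(ii)] There is $C=C(f,q)$ with the following property. Let $p\in\mathbb N$, let $\X\subset\Sp^{p-1}$, let $K\supset\mu\X$ be convex, and let $0<t\le|\mu|$ and $u\ge1$. Let $A$ be standard Gaussian with
\begin{equation}\label{simm}
m\ge C\,t^{-q}\big(w_t^2(K-\mu\X)+u^2\big).
\end{equation}
Then with probability at least $1-e^{-u^2}$, for all $x\in\X$ and all $y$ with $\|y-f(Ax)\|_2\le t\sqrt m/20$, every minimizer $\hat z$ of \eqref{lasso} satisfies $\|\hat z-\mu x\|_2\le t$.
\end{enumerate}
\end{theorem}

The range $q\ge2$ is the whole range of interest. Unless $f$ is linear almost everywhere, the central limit theorem excludes $q<2$ already for $K=\R^2$ and a single signal. We highlight three consequences of our results.

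\begin{enumerate}
\item[(1)] \emph{The non-uniform rate.} The value $q=2$ is admissible exactly when $\Phi_f(\eta)=O(\sqrt\eta)$. This holds if the quadratic variation of $f$ on unit intervals is bounded (Corollary~\ref{var}), which includes the links of \cite{ABC} and allows jumps to accumulate. For these links, the second term of \eqref{old} and the term $k\log(m/d)$ in \eqref{abc} can be deleted.
\item[(2)] \emph{Sub-Gaussian measurements.} Theorem~\ref{main} gives the same improvement for dithered $1$-bit observations with outliers. For multi-bit quantization, the only additional cost is the entropy of $\X$ at the scale of the quantizer (Corollary~\ref{quant}).
\item[(3)] \emph{The complexity parameter.} One might hope to replace $w_t(K-\mu\X)$ in \eqref{simm} by $\sup_xw_t(K-\mu x)$. This is false even for the sign link. The squared widths differ by at most a factor of order $\log(e|\mu|/t)$, and this factor can be necessary for recovery (Proposition~\ref{geo}).
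\end{enumerate}

\subsection{Technical Challenges}

As in \cite{GS}, the difficulty is a product process indexed by a signal $x$ and an error direction $v$. We first show that it suffices to treat one direction at a time, provided that the tail bound is sub-Gaussian (Lemma~\ref{red}). For a fixed direction, we separate the scales in $x$.

Above the scale $t$, convexity of $K$ implies that each halving of the scale adds only a constant times the squared local mean width to the entropy of $\X$. Summing local entropies in this way is classical, see \cite{YB}. At these scales we chain with the \emph{unsmoothed} observations. Their increments decay geometrically in $L^1$ even if there are jumps, so no logarithm appears. The Lipschitz approximation of \cite{GS} is used only inside small balls, where its large constant multiplies a local width.

For Theorem~\ref{sim}, we replace this last step by Gaussian concentration for the distance to a set of well-behaved vectors. Here we use an observation of Schechtman \cite{Sch}. The uniform Wasserstein estimates of Bartl and Mendelson \cite{BM1,BM2} are related in spirit. The quadratic penalty in \eqref{env} is the usual dual description of a Wasserstein ball \cite{BlM}.

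\subsection{Overview and Notation}

Section~\ref{s2} contains the main result, Section~\ref{s3} discusses the complexity parameter, and Section~\ref{s4} gives applications. We conclude in Section~\ref{s5}. The proofs are in Sections~\ref{s6}--\ref{s8}. Numbered items of \cite{GS} refer to its arXiv version.

We write $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ for the sub-Gaussian and sub-exponential norms, and $\cN(H,\delta)$ for the Euclidean covering number with centers in $H$. For a function $U$ of one sample, $P_mU$ is its empirical mean and $PU$ its expectation. For $\nu\in\R^m$, let $\|\nu\|_{[k]}$ be the $\ell^2$-norm of the $k$ entries of largest modulus and $\sigma_k(\nu)_2$ that of the remaining ones. Scalar functions act entrywise on vectors. Constants $c,C$, and those hidden in $\lesssim$, are universal unless stated otherwise. As usual, suprema of processes are assumed measurable, and processes with Lipschitz increments are assumed separable.

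\section{Main Result}\label{s2}

\subsection{Model Setup}

We use the model of \cite[Assumption~2.1]{GS}.

\begin{assumption}\label{A1}
The vector $a\in\R^p$ is centered and isotropic, and $\|\ip av\|_{\psi_2}\le L$ for all $v\in\Sp^{p-1}$. The set $\X$ is arbitrary, and $F:\R^p\times\X\to\R$ may be random. The pairs $(a_i,F_i)$ are independent copies of $(a,F)$, and $\tilde y(x):=(F_i(a_i,x))_{i=1}^m$. The set $K\subset\R^p$ is convex, and the target map $T:\X\to K$ has bounded range.
\end{assumption}

The residual, the target mismatch and the distance between signals are
\[
\xi(x):=F(a,x)-\ip a{Tx},\qquad \rho(x):=\|\E[\xi(x)a]\|_2,\qquad d_T(x,x'):=\|Tx-Tx'\|_2 .
\]
Since $K-T\X$ is star-shaped about the origin,
\begin{equation}\label{star}
w_\delta(K-T\X)\le w_{\delta'}(K-T\X)\le\tfrac{\delta}{\delta'}\,w_\delta(K-T\X)\qquad(0<\delta'\le\delta).
\end{equation}

\subsection{Regularity Conditions}

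\begin{assumption}\label{A2}
Fix $t>0$. There are processes $\xi_t(x)$ and $e_t(x)$, and numbers $r,\Lambda>0$, $\ell\ge r/\Lambda$ and $\theta\in(0,1]$, with the following properties.
\begin{enumerate}
\item[(a)] $|\xi(x)-\xi_t(x)|\le e_t(x)$ for all $x$, and $\E[e_t(x)|\ip av|]\le t/64$ for all $x$ and all $v\in\Sp^{p-1}$.
\item[(b)] For $\zeta\in\{\xi_t,e_t\}$ and all $x,x'$, we have $\|\zeta(x)\|_{\psi_2}\le r$ and $\|\zeta(x)-\zeta(x')\|_{\psi_2}\le\Lambda d_T(x,x')$.
\item[(c)] If $r/\Lambda\le\delta<\ell$ and $d_T(x,x')\le\delta$, then $\E|\xi(x)-\xi(x')|\le r(\delta/\ell)^\theta$.
\end{enumerate}
\end{assumption}

Parts (a) and (b) follow from \cite[Assumption~2.5]{GS}. Part (c) is void for $\ell=r/\Lambda$, so it is not a restriction. It lets us profit from continuity in mean, which persists in the presence of jumps. One may think of $\ell$ as the distance over which the residuals remain correlated.

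\subsection{Recovery Guarantee}

Set
\[
W:=w_t(K-T\X),\qquad \Gamma:=\sup_{\delta\ge r/\Lambda}w_\delta(T\X-T\X),\qquad J:=1+\lfloor\log_2(\Lambda\ell/r)\rfloor .
\]

\begin{theorem}\label{main}
For every $\theta\in(0,1]$ there is $C_\theta>0$ such that the following holds. Let Assumptions~\ref{A1} and~\ref{A2} be satisfied, and let $m_0\in\{0,\dots,m\}$, $\Delta>0$ and $u\ge1$. Suppose that
\begin{equation}\label{m}
\begin{aligned}
m\ge C_\theta L^2\max\Big\{&\log L\cdot(W^2+u^2),\quad L^2\Delta^2\big(W^2+u^2+m_0\log(em/m_0)\big),\\
&\big(r^2t^{-2}+J^4\big)\big(W^2+\Gamma^2+\log\cN(T\X,\ell)+u^2\big)\Big\}.
\end{aligned}
\end{equation}
Then with probability at least $1-e^{-u^2}$, for all $x\in\X$ with $\rho(x)\le t/32$ and all $y\in\R^m$ with
\begin{equation}\label{noise}
\|y-\tilde y(x)\|_{[m_0]}\le\Delta t\sqrt m,\qquad \sigma_{m_0}(y-\tilde y(x))_2\le t\sqrt m/20,
\end{equation}
every minimizer $\hat z$ of \eqref{lasso} satisfies $\|\hat z-Tx\|_2\le t$.
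\end{theorem}

The first two branches of \eqref{m} correspond to those of \cite[Thm.~2.7]{GS}. The improvement lies in the third. By \eqref{star},
\begin{equation}\label{Gam}
\Gamma\le\max\{1,\Lambda t/r\}\,W .
\end{equation}
Suppose that $t\le r$, $\Lambda\lesssim r/t$ and $\diam T\X\le\ell\lesssim r$, as is the case for $1$-bit observations with bounded $L$. Then $\Gamma\lesssim W$, the entropy vanishes, and $J^4\lesssim r^2/t^2$. The third branch reduces to $r^2t^{-2}(W^2+u^2)$. In particular, neither $\Lambda$ nor the global width $w(T\X)$ remains.

\begin{remark}
(1) \emph{Comparison with \cite{GS}.} Enlarge $r$ so that $r\ge t$, and take $\ell=r/\Lambda$. Then $J=1$, and Sudakov's inequality gives $\Gamma^2+\log\cN(T\X,\ell)\lesssim\Lambda^2r^{-2}w^2(T\X)$. This recovers \cite[Thm.~2.7]{GS} for $t>0$.

That paper defines the local width $w_t^\circ$ with the sphere in place of the ball. Apart from the degenerate case $\diam K\le4t$, we have $W\lesssim w^\circ_t(K-T\X)+1$. Indeed, let $v\in(K-Tx)\cap tB$ and pick $v_0\in K-Tx$ of norm $2t$. The segment from $v/2$ to $v_0$ meets $t\Sp^{p-1}$ at a point $(1-\lambda)v/2+\lambda v_0$ with $\lambda\le3/5$, and $v_0/2$ lies on the same sphere. So $v$ is a combination, with bounded coefficients, of two points of $(K-Tx)\cap t\Sp^{p-1}$.

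(2) \emph{The entropy term cannot be dropped.} Take $K=\R$, $a\sim\mathsf N(0,1)$, $\X=\{1,\dots,N\}$, $Tx=2rx$ and $F(a,x)=aTx+r\gamma_x/2$, with independent standard Gaussians $\gamma_x$. Then $\Lambda=1$ and $\ell=r$ are admissible, and $W,\Gamma\le1$. Given $A$, the $N$ errors are independent centered Gaussians of variance $r^2/(4\|A\|^2)$. Hence $m\gtrsim r^2t^{-2}\log N$ is necessary.
\end{remark}

\section{Uniformity and Signal Complexity}\label{s3}

The parameter $W$ is the width of a union over all signals, whereas non-uniform guarantees involve a single member of this union. In \cite[Prop.~3.2]{GS} it is shown that
\[
w_t(K-\X)\lesssim\sup_{x\in\X}w_t(K-x)+t^{-1}w(\X),
\]
and the authors ask whether the factor $t^{-1}$ can be removed. It cannot, but the true loss is only logarithmic.

\begin{proposition}\label{geo}
\begin{enumerate}
\item[(a)] If $K$ is convex, $\X\subset K$ is bounded and $t>0$, then
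\[
w_t(K-\X)\lesssim\sqrt{\log\big(e+t^{-1}\diam\X\big)}\ \sup_{x\in\X}w_t(K-x).
\]
\item[(b)] Let $\mu=\sqrt{2/\pi}$. For every sufficiently small $t>0$ there are $p$, a set $\X\subset\Sp^{p-1}$ and a polytope $K\supset\mu\X$ such that
\[
w(\X)\lesssim1,\qquad \sup_{x\in\X}w_t(K-\mu x)\lesssim1,\qquad w_t(K-\mu\X)\gtrsim\sqrt{\log(1/t)} .
\]
Moreover, let $A$ be standard Gaussian with $t^{-2}\le m\le ct^{-2}\log(1/t)$. Then with probability at least $1/2$ there is $x\in\X$ such that every minimizer of \eqref{lasso} with $y=\sign(Ax)$ satisfies $\|\hat z-\mu x\|_2>t$.
\end{enumerate}
\end{proposition}

So the union over the signals reflects a real cost of uniformity. For the links with $q=2$ in Theorem~\ref{sim}, it is the only cost, up to a constant.

\section{Applications and Examples}\label{s4}

\subsection{Quantized Observations}

The next result improves \cite[Cor.~4.1--4.3]{GS} by removing their terms of order $t^{-4}$. The dithers $\tau_i$ are i.i.d.\ and independent of $A$, and $c_L,C_L$ depend only on $L$.

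\begin{corollary}\label{quant}
Let $A$ be as in Assumption~\ref{A1}, let $K\supset T\X$ be convex, and let $u\ge1$. In each of the following cases, with probability at least $1-e^{-u^2}$, all minimizers satisfy $\|\hat z-Tx\|_2\le t$ for all $x\in\X$ and all admissible $y$.
\begin{enumerate}
\item[(a)] \emph{$1$-bit observations.} Let $t\le1$ and assume one of the following.
\begin{itemize}
\item $A$ is Gaussian, $\X\subset\Sp^{p-1}$, $\tilde y(x)=\sign(Ax)$ and $Tx=\sqrt{2/\pi}\,x$.
\item $\X\subset RB$, $\tilde y(x)=\sign(Ax+\tau)$ and $Tx=x/\lambda$, where $\tau_i$ is uniform on $[-\lambda,\lambda]$ and $\lambda\ge CRL\sqrt{\log(e/t)}$.
\end{itemize}
Assume that $m\ge C_Lt^{-2}(w_t^2(K-T\X)+u^2)$. A vector $y$ is admissible if it arises from $\tilde y(x)$ by at most $\beta m$ sign flips, where $\beta\sqrt{\log(e/\beta)}\le c_Lt$.
\item[(b)] \emph{Multi-bit observations.} Let $Q(\sigma)=(2\lceil\sigma/2\delta\rceil-1)\delta$ and $\tilde y(x)=Q(Ax+\tau)$, where $\tau_i$ is uniform on $[-\delta,\delta]$. Let $\X\subset\R^p$ be bounded, $Tx=x$ and $t\le\delta$. Assume that
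\[
m\ge C_L\delta^2t^{-2}\big(w_t^2(K-\X)+\log\cN(\X,\delta)+u^2\big).
\]
A vector $y$ is admissible if $\|y-\tilde y(x)\|_2\le t\sqrt m/20$.
\end{enumerate}
\end{corollary}

\subsection{Links of Bounded Variation}

Let $V_\nu(f;I)$ be the supremum of $\sum_i|f(\sigma_i)-f(\sigma_{i-1})|^\nu$ over all finite increasing sequences in the interval $I$.

\begin{corollary}\label{var}
Let $\nu\ge2$. If $\sup_{k\in\mathbb Z}V_\nu(f;[k,k+1])<\infty$ and $\mu\ne0$, then Theorem~\ref{sim}(ii) holds with $q=2\nu-2$. For the link
\[
f_\nu(\sigma):=\sigma+\sum_{k\ge1}2^{-k/\nu}\cos(2^k\sigma),
\]
which satisfies this hypothesis, it fails for every $q<2\nu-2$.
\end{corollary}

The case $\nu=2$ contains all $1/2$-H\"older links and all links with bounded variation on unit intervals, such as the sign, uniform quantizers and the modulo map. For example, let $\X$ consist of the $k$-sparse unit vectors with $\|x\|_1=R$, and let $K$ be the $\ell^1$-ball of radius $|\mu|R$. Then $w_t^2(K-\mu\X)\lesssim d=k\log(ep/k)$ for all $t$, see \cite[Sec.~3]{GS}. For $m\ge C_fd$, the uniform error is therefore at most $C_f\sqrt{d/m}$ with probability at least $1-e^{-d}$. This is the non-uniform rate, and it improves \eqref{abc}.

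\section{Conclusion}\label{s5}

Jumps in the output function do not affect the oversampling rate of the generalized Lasso. The rate deteriorates only for much rougher links, and Theorem~\ref{sim} locates the transition. Our results have three limitations.
\begin{enumerate}
\item[(1)] The necessity in Theorem~\ref{sim} concerns the worst pair $(K,\X)$. Particular sets may need fewer measurements.
\item[(2)] The lower bounds concern \eqref{lasso}. Estimators that use knowledge of the link can do better.
\item[(3)] The constant in Theorem~\ref{sim} depends on $f$, and we have not optimized this dependence. For non-Gaussian measurements we have only the sufficient condition of Theorem~\ref{main}.
\end{enumerate}

\section{Proof of the Main Result (Theorem~\ref{main})}\label{s6}

Put $V:=(K-T\X)\cap tB$, so that $w(V)=tW$, and define the random seminorm
\[
Y(v):=\sup_{x\in\X}\big|(P_m-P)[\xi(x)\ip av]\big|,\qquad v\in\R^p .
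\]
Steps 1--3 are used again in Section~\ref{s7}.

\paragraph{Step 1: The quadratic and noise terms.}
This step follows \cite[Sec.~7]{GS}. We use two known bounds, in the form recorded in \cite[Thms.~7.1 and~7.2]{GS}. For $s\ge1$, with probability at least $1-3e^{-s^2}$,
\[
\sup_{v\in V}\big|\|Av\|_2-\sqrt m\|v\|_2\big|\lesssim L\sqrt{\log L}\;t(W+s)
\]
by \cite{JLPY}. For $s^2\ge m_0\log(em/m_0)$, with probability at least $1-2e^{-cs^2}$,
\[
\sup_{v\in V}\|Av\|_{[m_0]}\lesssim L^2t(W+s)
\]
by \cite{DM}. Hence, by the first two branches of \eqref{m}, with probability at least $1-\frac12e^{-u^2}$ all $v\in V$ of norm $t$ satisfy
\[
\tfrac12t^2\le\tfrac1m\|Av\|_2^2\le\tfrac32t^2,\qquad \|Av\|_{[m_0]}\le t\sqrt m/(16\Delta).
\]
Split $y-\tilde y(x)$ into its $m_0$ largest entries and the rest. By \eqref{noise} and Cauchy--Schwarz,
\[
\tfrac2m|\ip{y-\tilde y(x)}{Av}|\le\tfrac18t^2+\tfrac1{10}\sqrt{3/2}\,t^2\le\tfrac14t^2 .
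\]
Let $\rho(x)\le t/32$, and let $v\in K-Tx$ have norm $t$. The loss at $Tx+v$ minus the loss at $Tx$ equals
\[
\tfrac1m\|Av\|_2^2-\tfrac2m\ip{y-\tilde y(x)}{Av}-2P_m[\xi(x)\ip av]\ \ge\ \big(\tfrac12-\tfrac14-\tfrac1{16}\big)t^2-2Y(v).
\]
If this is positive for all such $v$, convexity forces every minimizer into $Tx+tB$. Since $2/11<3/16$, it remains to prove that
\begin{equation}\label{goal}
\sup_{v\in V}Y(v)\le t^2/11\quad\text{with probability at least }1-\tfrac12e^{-u^2}.
\end{equation}

\paragraph{Step 2: Reduction to a fixed direction.}

\begin{lemma}\label{red}
Let $D\ge\max\{1,W^2\}$ and $b,\kappa\ge0$, and let $\cG$ be an event on which $Y$ is finite. Suppose that
\[
\PP\big(\cG\cap\{Y(v)>b+\kappa s\}\big)\le C_1e^{-s^2}\qquad\text{for all }v\in\Sp^{p-1}\text{ and }s\ge\sqrt D .
\]
Then $\sup_VY\le\frac54tb+Ct\kappa\sqrt D$ with probability at least $\PP(\cG)-CC_1e^{-D}$.
\end{lemma}

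\begin{proof}
By the majorizing measure theorem \cite{Tal}, there are sets $V_k\subset V$ with $|V_k|\le2^{2^k}$ such that the nearest points $v_k\in V_k$ to any $v\in V$ converge to $v$ and satisfy
\[
\sum_{k\ge1}2^{k/2}\|v_k-v_{k-1}\|_2\le C_0t\sqrt D,
\]
where $C_0\ge1$ is universal. Let $k_0$ be minimal with $2^{k_0/2}\ge4C_0\sqrt D$. Then $\sum_{k>k_0}\|v_k-v_{k-1}\|_2\le t/4$.

Apply the hypothesis with $s_k=2\cdot2^{k/2}$ to the directions of the points of $V_{k_0}$ (for $k=k_0$) and of $V_k-V_{k-1}$ (for $k>k_0$). The exceptional probability is at most $C_1\sum_{k\ge k_0}2^{2^{k+1}}e^{-4\cdot2^k}\le CC_1e^{-D}$. A finite seminorm on $\R^p$ is continuous. So on the rest of $\cG$,
\[
Y(v)\le t(b+\kappa s_{k_0})+\sum_{k>k_0}\|v_k-v_{k-1}\|_2(b+\kappa s_k)\le\tfrac54tb+Ct\kappa\sqrt D.\qedhere
\]
\end{proof}

\paragraph{Step 3: The large scales.}
Put $\delta_*:=r/\Lambda$, $\varepsilon:=\delta_*/\sqrt J$ and
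\[
D:=C_2\big(W^2+\Gamma^2+\log\cN(T\X,\ell)+u^2\big),
\]
with a large constant $C_2$. Let $\delta\ge\delta_*$. The image under $T$ of a $d_T$-ball of radius $\delta$ has mean width at most $\delta\Gamma$. By Sudakov's inequality, it has a $\delta'$-net of log-cardinality at most $C\Gamma^2(\delta/\delta')^2$.

Start from a minimal $\ell$-net and halve the radius $J-1$ times. Then pass from the radius $2^{1-J}\ell\in[\delta_*,2\delta_*)$ to $\varepsilon$. This gives $2^{-j}\ell$-nets $N_j$ of $\X$ for $0\le j<J$, and an $\varepsilon$-net $N_*$, such that
\begin{equation}\label{nets}
\log|N_j|\le(j+1)D,\qquad \log|N_*|\le JD/2 .
\end{equation}
The third branch of \eqref{m} gives $m\ge J^4D$.

\begin{lemma}\label{coarse}
Let $m\ge J^4D$ and $D\le s^2\le m$. Each of the following holds with probability at least $1-Ce^{-s^2}$.
\begin{enumerate}
\item[(a)] For a given family of at most $e^{JD}$ variables $U\ge0$ with $\|U\|_{\psi_1}\le R$, all its members satisfy
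\[
|(P_m-P)U|\le\tfrac18PU+CRs/\sqrt m .
\]
\item[(b)] For a given $v\in\Sp^{p-1}$ and a given $N\subset\X$ with $|N|\le e^{JD}$,
\[
\max_{x\in N}|(P_m-P)[\xi(x)\ip av]|\le C_\theta Lrs/\sqrt m .
\]
\end{enumerate}
Of Assumption~\ref{A2}, part (b) uses only $\|\xi(x)\|_{\psi_2}\le2r$ and condition (c).
\end{lemma}

\begin{proof}
Suppose that $\|U\|_{\psi_1}\le R$ and $\E|U|\le\kappa R$; one can always take $\kappa\le1$. For $k\ge2$,
\[
\E|U|^k\le(\E|U|)^{1/2}(\E|U|^{2k-1})^{1/2}\le\kappa^{1/2}k!\,(2R)^k .
\]
So by Bernstein's inequality \cite[Thm.~2.10]{BLM}, with probability at least $1-2e^{-n}$,
\begin{equation}\label{bern}
|(P_m-P)U|\le CR\big(\kappa^{1/4}\sqrt{n/m}+n/m\big).
\end{equation}

(a) Take $n=s^2+JD$ and $\kappa=PU/R$. By Young's inequality,
\[
C\kappa^{1/4}\sqrt{JD/m}\le\kappa/8+C'(JD/m)^{2/3}.
\]
Since $m\ge J^4D$, we have $JD/m\le(JD/m)^{2/3}\le\sqrt{D/m}\le s/\sqrt m$. Also $s^2/m\le s/\sqrt m$. A union bound gives the claim.

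(b) If $s^2\ge JD$, use \eqref{bern} with $n=2s^2$ and a union bound. Now let $s^2<JD$. For $x\in N$, put $x_J=x$, and for $j<J$ let $x_j$ be a point of $N_j$ nearest to $x_{j+1}$. The link $(x_{j+1},x_j)$ is determined by $x_{j+1}$, so there are at most $e^{(j+2)D}$ links at level $j$.

Let $Z=\xi(x_{j+1})-\xi(x_j)$ and $U=Z\ip av$. Then $\|U\|_{\psi_1}\lesssim Lr$. Moreover $\E|Z|\lesssim r2^{-\theta j}$, by condition (c) for $j\ge1$ and trivially for $j=0$. Hence
\[
\E|U|\le(\E|Z|)^{1/2}\big(\E[|Z|\ip av^2]\big)^{1/2}\lesssim Lr2^{-\theta j/2}.
\]
Apply \eqref{bern} at level $j$ with $n_j=s^2+(2j+2)D$, and to $\xi(x_0)\ip av$ with $n=s^2+D$. The failure probabilities sum to at most $Ce^{-s^2}$. Since $n_j\le(2j+3)s^2$ and $n_j\le3JD$, the sum along the chain is at most
\[
CLr\Big(\frac s{\sqrt m}\sum_{j\ge0}2^{-\theta j/8}\sqrt{2j+3}+\frac{J^2D}m\Big)\le C_\theta\frac{Lrs}{\sqrt m}.\qedhere
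\]
\end{proof}

\paragraph{Step 4: The small scales.}
We use Mendelson's product inequality \cite[Thm.~1.13]{Men}, in the form of \cite[Thm.~7.3]{GS}. Let $\mathcal A$ and $\mathcal B$ be classes of random variables with $\psi_2$-norms at most $r_{\mathcal A}$ and $r_{\mathcal B}$. Let $\gamma_{\mathcal A}$ and $\gamma_{\mathcal B}$ be their $\gamma_2$-functionals for the $\psi_2$-distance. For $n\ge1$, with probability at least $1-2e^{-n}$,
\begin{equation}\label{men}
\sup_{U\in\mathcal A,\,U'\in\mathcal B}|(P_m-P)UU'|\lesssim\frac{(\gamma_{\mathcal A}+\sqrt nr_{\mathcal A})(\gamma_{\mathcal B}+\sqrt nr_{\mathcal B})}m+\frac{r_{\mathcal A}\gamma_{\mathcal B}+r_{\mathcal B}\gamma_{\mathcal A}+\sqrt nr_{\mathcal A}r_{\mathcal B}}{\sqrt m}.
\end{equation}
For $x_*\in N_*$ and $\zeta\in\{\xi_t,e_t\}$, consider
\[
\mathcal A=\{\zeta(x)-\zeta(x_*):d_T(x,x_*)\le\varepsilon\}.
\]
We may take $r_{\mathcal A}=\Lambda\varepsilon=r/\sqrt J$. By the majorizing measure theorem, $\gamma_{\mathcal A}\lesssim\Lambda\delta_*\Gamma=r\Gamma$. Let $D\le s^2\le m$ and $n=s^2+JD$. Then $n\le2m$ and $n\le2Js^2$, so
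\begin{equation}\label{loc}
\gamma_{\mathcal A}+\sqrt n\,r_{\mathcal A}\lesssim rs .
\end{equation}
This value of $n$ pays for a union bound over $N_*$.

First apply \eqref{men} with $\mathcal B=\mathcal A$ and $s^2=D$, and apply Lemma~\ref{coarse}(a) to the variables $\zeta(x_*)^2$. Since $|\xi|\le|\xi_t|+e_t$, we find that the event
\[
\cG:=\Big\{\sup_{x\in\X}P_m\xi(x)^2\le Cr^2\Big\}
\]
has probability at least $1-Ce^{-D}$.

Next fix $v\in\Sp^{p-1}$ and put $h=\ip av$. Apply \eqref{men} with $\mathcal B=\{h\}$ and with $\mathcal B=\{|h|\}$. By \eqref{loc}, with probability at least $1-Ce^{-s^2}$, all $x_*\in N_*$ and all $x$ with $d_T(x,x_*)\le\varepsilon$ satisfy
\[
\big|(P_m-P)[(\xi_t(x)-\xi_t(x_*))h]\big|+\big|(P_m-P)[(e_t(x)-e_t(x_*))|h|]\big|\lesssim Lrs/\sqrt m .
\]
Replacing $\xi_t$ by $\xi$ in the first term costs at most $(P_m+P)[(e_t(x)+e_t(x_*))|h|]$. This quantity equals
\[
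2P[(e_t(x)+e_t(x_*))|h|]+2(P_m-P)[e_t(x_*)|h|]+(P_m-P)[(e_t(x)-e_t(x_*))|h|].
\]
By Assumption~\ref{A2}(a) and Lemma~\ref{coarse}(a), it is at most $t/16+t/256+CLrs/\sqrt m$. We add Lemma~\ref{coarse}(b) for $N=N_*$ and obtain, with probability at least $1-Ce^{-s^2}$,
\begin{equation}\label{tail}
Y(v)\le t/15+C_\theta Lrs/\sqrt m .
\end{equation}

\paragraph{Step 5: Conclusion.}
Let $s^2>m$. Bernstein's inequality gives $\|Av\|_2\lesssim Ls$ with probability at least $1-2e^{-s^2}$. On $\cG$, Cauchy--Schwarz gives $Y(v)\lesssim r(1+\|Av\|_2/\sqrt m)$. So on $\cG$, the bound \eqref{tail} is available for all $s\ge\sqrt D$. By Lemma~\ref{red},
\[
\sup_VY\le t^2/12+C_\theta tLr\sqrt{D/m}
\]
with probability at least $1-Ce^{-D}$. If $C_2$ is large, the third branch of \eqref{m} now gives \eqref{goal}. \qed

\section{Proof of Theorem~\ref{sim}}\label{s7}

Dividing $f$ and $K$ by $\mu$, and $t$ by $|\mu|$, we may assume that $\mu=1$. Put $\alpha=2/(q+2)$. In this section, constants may depend on $f$ and $q$. We first record a consequence of the argument in \cite{Sch}.

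\begin{lemma}\label{sch}
Let $G$ be a standard Gaussian matrix with $m$ rows, let $S$ be a subset of a sphere centered at the origin, and let $\Psi:\R^m\to\R$ be $1$-Lipschitz. With probability at least $1-2e^{-n}$,
\[
\sup_{x,x'\in S}|\Psi(Gx)-\Psi(Gx')|\lesssim w(S)+\sqrt n\,\diam S .
\]
\end{lemma}

\begin{proof}
The vectors $x_\pm=(x\pm x')/2$ are orthogonal, so $Gx_+$ and $Gx_-$ are independent. Given $Gx_+$, the difference $\Psi(Gx_++Gx_-)-\Psi(Gx_+-Gx_-)$ is an odd, $2$-Lipschitz function of $Gx_-$. By Gaussian concentration, its $\psi_2$-norm is at most $C\|x-x'\|_2$. The claim follows from the generic chaining tail bound and the majorizing measure theorem \cite[Thms.~8.5.5 and~8.6.1]{Ver}.
\end{proof}

\subsection{Sufficiency}

Assume (i). Put $f_0(\sigma)=f(\sigma)-\sigma$ and $Tx=x$. Then $\xi(x)=f_0(\ip ax)$ and $\E[\xi(x)a]=0$, so that
\[
Y(v)=\sup_{x\in\X}\tfrac1m|\ip{f_0(Ax)}{Av}|.
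\]
By Step~1 of Section~\ref{s6} with $m_0=0$, it suffices to prove \eqref{goal}. Condition (i) and linear growth give
\begin{equation}\label{Phi0}
\Phi_{f_0}(\eta)\le C(\eta^\alpha+\eta)\qquad\text{for all }\eta>0 .
\end{equation}
In particular, $\E|\xi(x)-\xi(x')|\le C\|x-x'\|_2^\alpha$. Hence Step~3 of Section~\ref{s6} applies with
\[
\ell=2,\quad\delta_*=t,\quad J=1+\lfloor\log_2(2/t)\rfloor,\quad\varepsilon=t/\sqrt J,\quad\theta=\alpha,\quad r=C .
\]
Here $\Gamma\le W$ by \eqref{star}, so we may take $D=C_2(W^2+u^2)$. Condition \eqref{simm} gives $m\ge J^4D$.

Fix $v\in\Sp^{p-1}$ and $D\le s^2\le m$. With a small constant $c_0\in(0,1)$ to be chosen, put
\[
z:=Av,\qquad\eta_0:=(c_0t)^{1/\alpha},\qquad\eta:=\max\{\eta_0,\,ts/\sqrt m\}\le1,\qquad\lambda:=\eta^{\alpha-2}\ge1 .
\]
The constant $C_2$ may depend on $c_0$. Constants written $C$ do not.

\paragraph{Step 1: An envelope.}
For $\sigma,b\in\R$, define
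\begin{equation}\label{env}
\phi(\sigma,b):=\sup_{h\in\R}\big\{|b|\,|f_0(\sigma+h)-f_0(\sigma)|-\lambda h^2\big\}\ge0 .
\end{equation}
Linear growth gives $\phi(\sigma,b)\le C(1+|\sigma|)|b|+Cb^2$. So $U_x:=\phi(\ip ax,\ip av)$ satisfies $\|U_x\|_{\psi_1}\le C$. We claim that
\begin{equation}\label{Ephi}
\E U_x\le C\eta^\alpha .
\end{equation}
Write $g=\ip ax$ and $\ip av=\beta g+\sqrt{1-\beta^2}\,g'$, where $g'$ is an independent standard Gaussian. Then $|\ip av|\le(1+|g|)(1+|g'|)$.

The graph of $f_0$ is separable, so the supremum in \eqref{env} may be restricted to a countable set of points $\sigma+h$. Hence there are measurable near-maximizers $h=h(g,g')$. By linear growth they are square integrable. Condition on $g'$ and write $\E[h^2\mid g']=k^2\eta^2$. By \eqref{Phi0},
\[
\E[U_x\mid g']\le\eta^\alpha\sup_{k\ge0}\big\{C(1+|g'|)(1+2k)-k^2\big\}\le C\eta^\alpha(1+|g'|)^2 .
\]
This proves \eqref{Ephi}.

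\paragraph{Step 2: Cells and their representatives.}
Partition $\X$ into cells $Q$ by recording a nearest point of $N_*$ and the interval of length $\eta_0^2$, from a fixed grid, that contains $\ip xv$. The logarithm of the number of intervals is at most a constant, depending on $c_0$, times $J$. So by \eqref{nets} there are at most $e^{JD}$ cells if $C_2$ is large. Each cell satisfies $\diam Q\le2\varepsilon$ and $w(Q)\le tW$. Choose a point $x_Q\in Q$ in each cell, and define
\[
E:=\Big\{\sigma\in\R^m:\ \tfrac1m|\ip{f_0(\sigma)}z|+\tfrac1m\sum_{i=1}^m\phi(\sigma_i,z_i)\le C_3\big(\eta^\alpha+s/\sqrt m\big)\Big\}.
\]
This set depends on $A$ only through $z$. By \eqref{Ephi} and both parts of Lemma~\ref{coarse}, for a suitable $C_3$ independent of $c_0$, we have
\begin{equation}\label{rep}
Ax_Q\in E\quad\text{for all }Q
\end{equation}
with probability at least $1-Ce^{-s^2}$.

\paragraph{Step 3: All signals are mapped close to $E$.}
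Let $\beta_Q$ be the point nearest to $0$ in the closed interval belonging to $Q$. For $x\in Q$, put
\[
\gamma(x):=\big(\ip xv^2-\beta_Q^2\big)^{1/2}\le\sqrt2\,\eta_0,\qquad\hat x:=\big(x-\ip xv\,v,\ \gamma(x)\big)\in v^\perp\times\R .
\]
All points of $\hat Q=\{\hat x:x\in Q\}$ have norm $(1-\beta_Q^2)^{1/2}$. Moreover $w(\hat Q)\le tW+C\eta_0$ and $\diam\hat Q\le2\varepsilon+C\eta_0$.

Let $\hat A$ consist of the restriction of $A$ to $v^\perp$ and an additional independent Gaussian column $g''$. Then $\hat A$ is standard Gaussian and independent of $z$. With probability at least $1-2e^{-m}$, for all $Q$ and $x\in Q$,
\begin{equation}\label{lift}
\|Ax-(\beta_Qz+\hat A\hat x)\|_2\le\eta_0^2\|z\|_2+\sqrt2\,\eta_0\|g''\|_2\le C\eta_0\sqrt m .
\end{equation}
Condition on $z$; by \eqref{rep} we need only consider the case $E\ne\emptyset$. Apply Lemma~\ref{sch} to each $\hat Q$, with $\Psi=\dist(\beta_Qz+\cdot\,,E)$ and $n=s^2+JD$, and take a union bound. Recall that $n\le2m$, $\varepsilon\sqrt n\le\sqrt2\,ts$ and $W\le s$. Together with \eqref{rep} and \eqref{lift}, this gives
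\[
\sup_{x\in\X}\dist(Ax,E)\le C\big(\eta_0\sqrt m+tW+(\varepsilon+\eta_0)\sqrt n\big)\le C\eta\sqrt m
\]
with probability at least $1-Ce^{-s^2}$.

\paragraph{Step 4: Conclusion.}
On this event, write $Ax=\sigma+h$ with $\sigma\in E$ and $\|h\|_2\le C\eta\sqrt m$. By \eqref{env},
\[
\tfrac1m|\ip{f_0(Ax)}z|\le\tfrac1m|\ip{f_0(\sigma)}z|+\tfrac1m\sum_i\phi(\sigma_i,z_i)+\tfrac\lambda m\|h\|_2^2\le C\big(\eta^\alpha+s/\sqrt m\big).
\]
Now $\eta^\alpha\le\eta_0^\alpha+\eta_0^{\alpha-1}ts/\sqrt m$, where $\eta_0^\alpha=c_0t$ and $\eta_0^{\alpha-1}t=c_0^{1-1/\alpha}t^{1-q/2}$. Fix $c_0$ so that $Cc_0\le1/15$. Since $t^{1-q/2}\ge1$, we obtain
\begin{equation}\label{tail2}
Y(v)\le t/15+C't^{1-q/2}s/\sqrt m
\end{equation}
with probability at least $1-Ce^{-s^2}$.

By \eqref{star}, $w(\X)\le2w_2(K-\X)\le2W$. So the event $\cG=\{\sup_{x}\|Ax\|_2\le C\sqrt m\}$ has probability at least $1-Ce^{-D}$. On $\cG$, linear growth gives $Y(v)\le C\|Av\|_2/\sqrt m$. This extends \eqref{tail2} to $s^2>m$, as in Step~5 of Section~\ref{s6}. Lemma~\ref{red} yields
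\[
\sup_VY\le t^2/12+C't^{2-q/2}\sqrt{D/m}
\]
with probability at least $1-Ce^{-D}$. Hence \eqref{simm} implies \eqref{goal}. \qed

\begin{remark}
The same proof covers i.i.d.\ random links $f_i$ independent of $A$, as in \cite{ABC}, with $\mu$ averaged over the link. It suffices that all realizations satisfy (i) with the same $M$, and that $|f(\sigma)|\le Z+C|\sigma|$ with a sub-Gaussian variable $Z\ge0$. The constant in \eqref{Phi0} then becomes $C(1+Z)$, which does not affect \eqref{Ephi}. One conditions on the links along with $z$, and adds the bound $P_mZ^2\le C$ to $\cG$.
\end{remark}

\subsection{Necessity}

Assume (ii) with constant $C_0$. Since $\Phi_f(1)<\infty$, it suffices to prove (i) for small $\eta$. Fix such an $\eta$ and a pair $(g,h)$ as in \eqref{Phi}. Define $t$ by $t^{q+2}=144C_0\eta^2$, so that $t=C\eta^\alpha\le1$. For large $m$, put $n=m^2$, $\varepsilon=3\eta\sqrt{m/n}$ and
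\[
\X=\big\{(\sqrt{1-\varepsilon^2},0,\varepsilon\omega):\omega\in\Sp^{n-1}\big\},\qquad K=\R^2\times\varepsilon B\subset\R^{2+n}.
\]
Then $w_t(K-\X)\le\sqrt2+6\eta\sqrt m/t$. Therefore
\[
C_0t^{-q}\big(w_t^2(K-\X)+1\big)\le5C_0t^{-q}+m/2\le m
\]
for large $m$. So the conclusion of (ii) holds with probability at least $1-e^{-1}$.

Write $A=[\mathbf g,\mathbf g',G]$. Realize the first column together with a vector $\mathbf h$ such that the pairs $(g_i,h_i)$ are independent copies of $(g,h)$, independent of $\mathbf g'$ and $G$. With probability tending to one as $m\to\infty$, the following hold:
\begin{itemize}
\item $\|\mathbf g\|_2,\|\mathbf g'\|_2\le2\sqrt m$ and $\|\mathbf h\|_2\le2\eta\sqrt m$;
\item all $m$ singular values of $G$ lie in $[0.9\sqrt n,1.1\sqrt n]$.
\end{itemize}
Since $G$ has a non-trivial kernel, $\varepsilon G\Sp^{n-1}$ then contains the ball of radius $2.7\eta\sqrt m$. Also $(1-\sqrt{1-\varepsilon^2})\|\mathbf g\|_2\to0$. Hence for \emph{every} $k\in\R^m$ with $\|k\|_2\le2\eta\sqrt m$, there is $x\in\X$ with $Ax=\mathbf g+k$.

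Let $\hat z$ be a minimizer for $y=f(\mathbf g+k)$; one exists because $[\mathbf g,\mathbf g']$ is injective and $\varepsilon B$ is compact. The first two coordinates are unconstrained, so
\[
\ip{y-A\hat z}{\mathbf b}=0\qquad\text{for }\mathbf b\in\{\mathbf g,\mathbf g'\}.
\]
From $\|\hat z-x\|_2\le t$ and $\hat z\in K$ we get $\|A\hat z-\mathbf g\|_2\le C(t+\eta)\sqrt m$. Thus $|\ip{f(\mathbf g+k)-\mathbf g}{\mathbf b}|\le C(t+\eta)m$. Comparing with the case $k=0$ gives
\[
\tfrac1m\big|\ip{f(\mathbf g+k)-f(\mathbf g)}{\mathbf b}\big|\le C(t+\eta)\qquad\text{whenever }\|k\|_2\le2\eta\sqrt m .
\]
Apply this with $k_i=h_i$ on the indices where $b_i(f(g_i+h_i)-f(g_i))$ is positive, and $k_i=0$ elsewhere. Then do the same for the indices where it is negative. Adding the two bounds shows that, with probability at least $1/2$ for all large $m$,
\[
\tfrac1m\sum_i|b_i|\,|f(g_i+h_i)-f(g_i)|\le C(t+\eta)\qquad\text{for }\mathbf b\in\{\mathbf g,\mathbf g'\}.
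\]
The summands are integrable, so the law of large numbers gives the same bound for their expectations. Since $\mathbf g'$ is independent of $(\mathbf g,\mathbf h)$, we conclude that
\[
\E\big[(1+|g|)\,|f(g+h)-f(g)|\big]\le C(t+\eta)\le C\eta^\alpha .
\]
The constant does not depend on the pair $(g,h)$, so (i) follows. \qed

\section{Proofs for Sections~\ref{s3} and~\ref{s4}}\label{s8}

\paragraph{Proof of Proposition~\ref{geo}(a).}
We refine the covering argument of \cite[Prop.~3.2]{GS}. Put $W_0=\sup_xw_t(K-x)$. By convexity, $w((K-x)\cap\delta B)\le\delta W_0$ for all $\delta\ge t$ and $x\in\X$. Repeated use of Sudakov's inequality, as for \eqref{nets}, gives a $t$-net $N\subset\X$ with
\[
\log|N|\lesssim W_0^2\log(e+t^{-1}\diam\X).
\]
Let $z\in K$ and $x\in\X$ with $\|z-x\|_2\le t$, and choose $x_*\in N$ within distance $t$ of $x$. Then $z-x=(z-x_*)-(x-x_*)$, and both terms lie in $(K-x_*)\cap2tB$. By Gaussian concentration, the union of these sets over $x_*\in N$ has mean width at most $2tW_0+2t\sqrt{2\log|N|}$. Hence $w_t(K-\X)\le4W_0+4\sqrt{2\log|N|}$. \qed

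\paragraph{Proof of Proposition~\ref{geo}(b).}
Let $N=\lfloor t^{-1/3}\rfloor$ and work in $\R^2\times\R^N$. Let $x_1,\dots,x_N$ be equally spaced on the unit circle of the first factor, and let $e_1,\dots,e_N$ be the standard basis of the second. Put
\[
\X=\{x_1,\dots,x_N\},\qquad K=\operatorname{conv}\{\mu x_j,\ \mu x_j+2te_j:\ j\le N\}.
\]
Clearly $w(\X)\le\sqrt2$. Since $K-\mu\X$ contains every $te_j$, we have $w_t(K-\mu\X)\gtrsim\sqrt{\log N}$.

The points of $K$ are those of the form
\[
z=\sum_j(\lambda_j\mu x_j+2t\lambda_j'e_j),\qquad0\le\lambda_j'\le\lambda_j,\quad\sum_j\lambda_j=1 .
\]
Suppose that $\|z-\mu x_i\|_2\le t$. Pairing with $x_i$ gives $\mu\sum_j\lambda_j(1-\ip{x_j}{x_i})\le t$, and hence
\begin{equation}\label{weights}
\sum_{j\ne i}\lambda_j\lesssim tN^2\le t^{1/3}.
\end{equation}
So $z-\mu x_i$ lies in the sum of a disc of radius $t$, the segment $[0,2t]e_i$ and an $\ell^1$-ball of radius $Ct^{4/3}$. This gives $w_t(K-\mu x_i)\lesssim1+t^{1/3}\sqrt{\log N}\lesssim1$.

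Now let $m\ge t^{-2}$ and put $\xi_i=\sign(Ax_i)-\mu Ax_i$. With probability tending to one as $t\to0$, we have $\|A\|\le2\sqrt m$ and $\|\xi_i\|_2^2\ge cm$ for all $i$. Given the first two columns of $A$, the variables $\ip{\xi_i}{Ae_i}$ are independent centered Gaussians with variances $\|\xi_i\|_2^2$. So with probability tending to one, some $i$ satisfies
\[
\ip{\xi_i}{Ae_i}\ge c\sqrt{m\log N}.
\]
Suppose that a minimizer $\hat z$ for this signal has $\|\hat z-\mu x_i\|_2\le t$. Then $\lambda_i'\le1/2<\lambda_i$ by \eqref{weights}, so $e_i$ is a feasible direction at $\hat z$. Optimality gives
\[
\ip{\xi_i}{Ae_i}\le\ip{A(\hat z-\mu x_i)}{Ae_i}\le4mt .
\]
This is impossible for $m\le c't^{-2}\log(1/t)$ with $c'$ small. \qed

\paragraph{Proof of Corollary~\ref{quant}.}
The bound $\rho(x)\le t/32$ and parts (a) and (b) of Assumption~\ref{A2} are verified in \cite[Secs.~8.1--8.3]{GS}. One may take $r\asymp1$ and $\Lambda\asymp L/t$ in case (a), and $r\asymp\delta$ and $\Lambda\asymp L\delta/t$ in case (b).

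For part (c), we claim that $\E|\xi(x)-\xi(x')|\le Cd_T(x,x')$ in all three models. The linear part of $\xi$ contributes at most $d_T(x,x')$. For Gaussian $a$ and unit vectors,
\[
\E|\sign\ip ax-\sign\ip a{x'}|=\tfrac2\pi\angle(x,x')\le\|x-x'\|_2 .
\]
In the dithered models, averaging over $\tau$ gives
\[
\E|\sign(\sigma+\tau)-\sign(\sigma'+\tau)|\le|\sigma-\sigma'|/\lambda,\qquad\E|Q(\sigma+\tau)-Q(\sigma'+\tau)|=|\sigma-\sigma'| .
\]
The last identity holds because $Q$ is monotone and $\E Q(\sigma+\tau)=\sigma$. This proves the claim.

After enlarging $r$ and $\Lambda$ by constant factors, Assumption~\ref{A2} therefore holds with $\theta=1$, and with $\ell=2\ge\diam T\X$ in case (a) and $\ell=\delta$ in case (b). By \eqref{Gam}, $\Gamma\lesssim LW$. Also $J^4\le C_Lr^2/t^2$. So the first and third branches of \eqref{m} are satisfied.

In case (b), take $m_0=0$ and $\Delta=1$. In case (a), take $m_0=\lfloor\beta m\rfloor$ and $\Delta=2\sqrt\beta/t$. Then \eqref{noise} holds, and the second branch of \eqref{m} follows from $\beta^2\log(e/\beta)\le c_L^2t^2$. \qed

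\paragraph{Proof of Corollary~\ref{var}.}
Constants may depend on $f$ and $\nu$. The hypothesis implies that $f$ is Borel and grows at most linearly. Let $H$ be a non-decreasing function with $H(\sigma)-H(k)=V_\nu(f;[k,\sigma])$ for $k\in\mathbb Z$ and $\sigma\in[k,k+1]$. Put
\[
\mathcal M(\sigma):=\sup_{0<h\le1}h^{-1}\big(H(\sigma+h)-H(\sigma-h)\big).
\]
Within one unit interval, $|f(\sigma')-f(\sigma)|^\nu\le|H(\sigma')-H(\sigma)|$ by superadditivity of $V_\nu$. Treating the cases $|h|\le1$ and $|h|>1$ separately, we get
\[
|f(\sigma+h)-f(\sigma)|\le C\big(|h|\,\mathcal M(\sigma)\big)^{1/\nu}+C|h| .
\]
Apply the weak-type Hardy--Littlewood inequality to $dH$ near each unit interval, and sum with Gaussian weights. This gives $\PP(\mathcal M(g)>s)\le C/s$. Since $\nu\ge2$, it follows that $\mathcal M(g)^{1/\nu}\in L^{3/2}$, and hence $(1+|g|)\mathcal M(g)^{1/\nu}\in L^{4/3}$. By H\"older's inequality, for $\E h^2\le\eta^2\le1$,
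\[
\E\big[(1+|g|)|f(g+h)-f(g)|\big]\le C\big\||h|^{1/\nu}\big\|_{L^4}+C\eta\le C\eta^{1/\nu}.
\]
This is condition (i) of Theorem~\ref{sim} with $q=2\nu-2$.

The series in $f_\nu$ is even and $1/\nu$-H\"older. So $\mu=1$ and the hypothesis holds. For $\eta=\pi2^{-k}$,
\[
\int_0^{2\pi}\big(f_\nu(\sigma+\eta)-f_\nu(\sigma)\big)\cos(2^k\sigma)\,d\sigma=-2\pi2^{-k/\nu}.
\]
Taking $h\equiv\eta$ in \eqref{Phi} shows that $\Phi_{f_\nu}(\eta)\ge c\eta^{1/\nu}$ along this sequence. So (i), and with it (ii), fails for $2\le q<2\nu-2$. Exponents $q<2$ are excluded as noted after Theorem~\ref{sim}. \qed

\end{document}
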